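# On Covers by Few Shortest Paths: Isometric Path Cover and Strong Geodetic Set Are Fixed-Parameter Tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Isometric Path Cover problem asks whether the vertices of an unweighted undirected graph can be covered by $k$ shortest paths. Dumas, Foucaud, Perez and Todinca [ISAAC 2022] gave an XP algorithm and asked whether the problem is fixed-parameter tractable (FPT) in $k$. We prove that it is. This remains true if the paths must be disjoint, and if edges are covered instead of vertices. We also answer their question on Strong Geodetic Set by showing that it is FPT in the solution size.

These results follow from a general theorem. On graphs that can be covered by $k$ shortest paths, it is FPT to decide whether there are shortest paths satisfying a given monadic second-order formula. The proof turns distances into linear functions of positions along a few paths, and then uses twin-width. Finally, we show that with edge weights Isometric Path Cover becomes W[1]-hard.

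**Keywords:** isometric path cover, strong geodetic set, twin-width

## 1 Introduction

The subject of this paper is covering a graph by few shortest paths. The input is an undirected graph $G=(V,E)$ on $n$ vertices, unweighted unless stated otherwise, and an integer $k$. A path is a *shortest path* (or *isometric*) if its length equals the distance between its ends. A single vertex counts as such a path. We write $\operatorname{ipc}(G)$ for the least number of shortest paths that together contain every vertex. Our goal is to determine whether covering problems of this kind are FPT, that is, solvable in $f(k)\cdot n^{O(1)}$ time for a computable function $f$.

**Isometric Path Cover.** This problem asks whether $\operatorname{ipc}(G)\le k$. In Isometric Path Partition, the paths must also be vertex-disjoint. In the *edge versions* of the two problems, every edge must lie on at least one, respectively exactly one, of the paths.

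Dumas et al. [12] proved that the pathwidth of $G$ is bounded in terms of $\operatorname{ipc}(G)$. They deduced an FPT algorithm for the case in which the ends of all $k$ paths are given. Trying all ends then takes $f(k)\cdot n^{2k+O(1)}$ time, and they asked whether the problem without given ends is FPT. Bounded pathwidth alone does not answer this, because monadic second-order logic cannot say that a path with unknown ends is shortest. Moreover, on directed acyclic graphs the partition problem is W[1]-hard [13]. To our knowledge, the XP bound has remained the best known for general undirected graphs. We resolve the question.

**Theorem 1.** *Isometric Path Cover, Isometric Path Partition, and their edge versions are FPT parameterized by the number $k$ of paths.*

**Strong Geodetic Set.** A set $S$ of vertices of a connected graph is a *strong geodetic set* [17] if one can select one shortest path for each pair of vertices of $S$ so that every vertex lies in $S$ or on a selected path. The Strong Geodetic Set problem asks for such a set of size at most $k$. Dumas et al. [12] placed this problem in XP and asked the same question about it.

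**Theorem 2.** *Strong Geodetic Set is FPT parameterized by the solution size $k$.*

**A logic for shortest paths.** Both theorems are consequences of a model checking algorithm. Graphs may carry vertex labels. As usual, $\mathrm{MSO}_2$ is monadic second-order logic with quantification over sets of vertices and sets of edges. A *betweenness formula* is built, using Boolean connectives and quantifiers over vertices, from two kinds of atoms:

- arbitrary $\mathrm{MSO}_2$ formulas whose free variables are vertex variables;
- the predicate $\operatorname{Btw}(x,y,z)$, which means $\operatorname{dist}(x,y)+\operatorname{dist}(y,z)=\operatorname{dist}(x,z)$.

**Theorem 3.** *Given a connected graph $G$ and a betweenness sentence $\varphi$, one can decide whether $G\models\varphi$ in $f(\operatorname{ipc}(G),|\varphi|)\cdot n^{O(1)}$ time, for a computable function $f$.*

In the next statement, each $Q_i$ stands for a pair of free variables, namely the vertex set and the edge set of a path.

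**Theorem 4.** *Given a connected graph $G$ and an $\mathrm{MSO}_2$ formula $\varphi(Q_1,\dots,Q_m)$, one can find shortest paths $Q_1,\dots,Q_m$ satisfying $\varphi$, or report that there are none, in $f(\operatorname{ipc}(G),|\varphi|)\cdot n^{O(1)}$ time, for a computable function $f$.*

Neither algorithm needs a cover as part of its input. The function $f$ comes from general model checking theorems and is very large. We do not know whether Isometric Path Cover can be solved in $2^{k^{O(1)}}\cdot n^{O(1)}$ time.

Our analysis of distances has a parallel in the reduction by which Blum, Disser, Feldmann, Gupta and Zych-Pawlewicz [2] prove that *hitting* shortest paths is W[1]-hard. They store each choice as a position on a long path. The relevant routes between position $i$ on one path and position $j$ on another have length $\pm i\pm j+c$, so conditions on shortest paths become threshold conditions on positions. Arbitrary relations between positions are then added through connector vertices with weighted edges.

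In our setting, if $\operatorname{ipc}(G)$ is small, then *every* distance across a cut of a breadth-first order is a minimum of boundedly many expressions $\pm i\pm j+c$. The resulting threshold conditions have bounded twin-width, which leaves no room for the arbitrary relations that cause hardness.

**Edge weights.** With weights the connectors become available again, and the encoding of [2] yields a lower bound. Thus Theorem 1 is unlikely to extend to vertex covers and partitions of weighted graphs.

**Theorem 5.** *On graphs with polynomially bounded positive integer edge lengths, Isometric Path Cover and Isometric Path Partition are W[1]-hard parameterized by $k$.*

### 1.1 Related Work

Covers by shortest paths were introduced by Fisher and Fitzpatrick [14]. They were motivated by the game of cops and robbers, in which one cop can guard a shortest path [1]. Chakraborty et al. [8] showed that Isometric Path Cover is NP-hard on chordal graphs, and gave approximation and parameterized algorithms for that class. Treewidth and diameter are studied as parameters in [9]. Metric extensions of monadic second-order logic are the subject of [10].

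The closest earlier work is [12], which bounds the size of every breadth-first layer in terms of $\operatorname{ipc}(G)$. Our Lemma 6 extends this from layers to all antichains of the shortest path order. It borrows their idea of following a shortest path through at most $k$ of the covering paths. Chain covers of this order were used for approximation in [7, 8].

We rely on the twin-width theory of Bonnet et al. [3, 4]. Hatzel et al. [16] earlier obtained an FPT algorithm, for three-pair directed multicut, by reducing to constraints of bounded twin-width.

Gadgets made of prefixes and suffixes, as in [2], appear already in the work of Bringmann et al. [5]. Paths that leave exactly one gap for a crossing path were used on acyclic digraphs by Slivkins [18] and by Fernau et al. [13]. The proof of Theorem 5 combines these ideas.

## 2 Distances in Graphs Covered by Few Shortest Paths

In Sections 2 to 4, the graph $G$ is connected and unweighted. For $r\in V$, define

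$$u\preceq_r v \iff \operatorname{dist}(r,v)=\operatorname{dist}(r,u)+\operatorname{dist}(u,v).$$

By the triangle inequality this is a partial order, and we call its chains *$r$-chains*. Two vertices $u,v$ are comparable exactly if $\operatorname{dist}(u,v)=|\operatorname{dist}(r,u)-\operatorname{dist}(r,v)|$.

Let $w(G)$ be the least $w$ such that, for every $r\in V$, the set $V$ is a union of at most $w$ $r$-chains. Minimum chain covers can be found by bipartite matching [15], so $w(G)$ is computable in polynomial time. Every $r$-chain lies on a shortest path, and hence $\operatorname{ipc}(G)\le w(G)$. We first prove a converse.

**Lemma 6.** *If $\operatorname{ipc}(G)\le k$, then $w(G)\le(4k)^k$.*

*Proof.* Let $P_1,\dots,P_k$ be shortest paths covering $V$. Fix $r$ and put $g(v)=\operatorname{dist}(r,v)$. For $X\subseteq V$, let $X^+$ consist of $X$ and all vertices $y$ that have a neighbour $x\in X$ with $g(y)=g(x)+1$. Define

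$$\Phi(X)=\bigcup_{b=1}^k\{z\in P_b \mid y\preceq_r z\text{ for some }y\in P_b\cap X^+\}.$$

The map $\Phi$ distributes over unions, and $X\subseteq\Phi(X)$. It therefore suffices to show that $\Phi^k(\{r\})=V$, and that $\Phi$ maps every $r$-chain to a union of at most $4k$ $r$-chains.

For the first claim, let $W$ be a shortest path from $r$ to a vertex $v$, and put $y_1=r$. Given $y_j$, choose a path $P_{b_j}$ containing it, and let $z_j$ be the last vertex of $W$ that lies on $P_{b_j}$. If $z_j\ne v$, let $y_{j+1}$ be the successor of $z_j$ on $W$. The indices $b_j$ are distinct, so $z_j=v$ for some $j\le k$. Since $y_j\preceq_r z_j$ and $y_{j+1}\in\{z_j\}^+$, induction gives $z_j\in\Phi^j(\{r\})$. Thus $v\in\Phi^k(\{r\})$.

For the second claim, let $C$ be an $r$-chain and let $y,y'\in C^+$. Choose $x\in C$ with $\operatorname{dist}(x,y)=g(y)-g(x)=\varepsilon\in\{0,1\}$, and choose $x',\varepsilon'$ for $y'$ in the same way. Then

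$$\operatorname{dist}(y,y')\le|g(x)-g(x')|+\varepsilon+\varepsilon'\le|g(y)-g(y')|+|\varepsilon-\varepsilon'|+\varepsilon+\varepsilon'\le|g(y)-g(y')|+2. \tag{1}$$

Fix a path $P=P_b$ for which $Y=P\cap C^+$ is nonempty. Orient $P$ so that the first vertex $y^-$ and the last vertex $y^+$ of $Y$ satisfy $g(y^-)\le g(y^+)$. Let $\pi(z)$ be the position of $z$ on $P$. As $P$ is shortest, vertices of $P$ with the same value of $\pi-g$ form an $r$-chain. So do vertices with the same value of $\pi+g$.

The integer function $\pi-g$ is nondecreasing along $P$. By (1), it grows by at most $2$ from $y^-$ to $y^+$. So it takes at most three values on this subpath.

Now let $z\in P$ lie outside this subpath, with $y\preceq_r z$ for some $y\in Y$. Then $g$ grows by one at every step along $P$ from $y$ to $z$. If $z$ comes after $y^+$, it therefore has the same value of $\pi-g$ as $y^+$. If $z$ comes before $y^-$, it has the same value of $\pi+g$ as $y^-$. Hence the contribution of $P$ to $\Phi(C)$ is a union of at most four $r$-chains. ∎

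From now on we fix a root $r$ and put $w=w(G)$. The *level* of $v$ is $\ell(v)=\operatorname{dist}(r,v)$. We order the vertices as $v_1<\dots<v_n$ so that their levels are nondecreasing.

A path is *monotone* if the level increases by one at every step, or decreases by one at every step. This includes paths with one vertex. A path is *elementary* if it is monotone or a single edge. Every elementary path is a shortest path.

**Lemma 7.** *The following hold.*

1. *If $v_iv_j\in E$, then $|i-j|<2w$.*
2. *For every $z\in V$, there is a partition of $V$ into at most $w^2$ classes, and there are constants $\sigma\in\{-1,1\}$ and $c\in\mathbb Z$ for each class, such that $\operatorname{dist}(z,v)=\sigma\,\ell(v)+c$ for all $v$ in that class.*
3. *Every shortest path is a concatenation of $2w$ elementary paths.*

*Proof.* Distinct vertices on the same level are incomparable in $\preceq_r$, so each level has at most $w$ vertices. The levels of adjacent vertices differ by at most one, which gives the first statement.

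For the second, intersect a partition into at most $w$ $r$-chains with a partition into at most $w$ $z$-chains. Any two vertices $u,v$ in one of the resulting classes satisfy

$$|\ell(u)-\ell(v)|=\operatorname{dist}(u,v)=|\operatorname{dist}(z,u)-\operatorname{dist}(z,v)|.$$

On this class, $\ell(v)\mapsto\operatorname{dist}(z,v)$ is thus an isometry between sets of integers. Every such isometry has the form $t\mapsto\pm t+c$.

For the third, let $Q$ be a shortest path and fix a cover of $V$ by at most $w$ $r$-chains. For each chain meeting $Q$, take the smallest subpath of $Q$ containing the intersection. Its ends are comparable, so its length equals the difference of their levels, and it is monotone. These subpaths cover the vertices of $Q$. After trimming overlaps, we have at most $w$ disjoint monotone subpaths joined by at most $w-1$ edges. Adding one-vertex paths brings the number of pieces to $2w$. ∎

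## 3 Simple Relations

In this section we identify a class of binary relations on which first-order model checking is tractable. We then show that the relations we need belong to it.

Let $D$ be a finite linearly ordered set. We view a relation $R\subseteq D\times D$ as a $0/1$ matrix whose rows and columns follow this order. A *$t$-division* splits the rows into $t$ nonempty intervals and the columns into $t$ nonempty intervals. The resulting $t^2$ submatrices are its *zones*.

**Theorem 8** (Bonnet et al. [3, 4]). *Suppose that every $t$-division of $R$ has a zone with fewer than $t$ distinct rows and fewer than $t$ distinct columns. Then any first-order sentence $\varphi$ can be decided on $(D,<,R)$ in $f(t,|\varphi|)\cdot|D|^{O(1)}$ time, for a computable function $f$.*

In the terminology of [3], the hypothesis bounds the *grid rank* of the matrix. That paper bounds the twin-width of an ordered structure in terms of its grid rank, and computes a contraction sequence of bounded width in FPT time. Model checking from such a sequence is the main result of [4].

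A *staircase* is a function $D\times D\to\{0,1\}$ that is nondecreasing or nonincreasing in its first argument, and likewise in its second, with one fixed direction for each argument. For example, on $D=V$, the truth value of any inequality $\alpha\,\ell(u)+\beta\,\ell(v)\ge\gamma$ is a staircase. A *cut* is a partition of $D$ into a prefix $A$ and a suffix $B$. Its two *rectangles* are $A\times B$ and $B\times A$.

**Definition 9.** A relation $R\subseteq D\times D$ is *$s$-simple* if the following holds for each rectangle of each cut. There are a colouring of $D$ with at most $s$ colours and a list of at most $s$ staircases such that, for $(u,v)$ in the rectangle, membership in $R$ depends only on the colours of $u$ and $v$ and on the values of the staircases at $(u,v)$.

The colouring and the staircases may depend on the cut. They occur only in the analysis and are never computed. We treat a unary predicate as a subset of the diagonal, which is a $1$-simple relation.

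**Lemma 10.** *Given $s$-simple relations $R_1,\dots,R_q$ on $D$, any first-order sentence $\varphi$ can be decided on $(D,<,R_1,\dots,R_q)$ in $f(s,q,|\varphi|)\cdot|D|^{O(1)}$ time, for a computable function $f$.*

*Proof.* First let $q=1$. We verify the hypothesis of Theorem 8 for $t=2h$, where $h=2s$. Consider a division with row intervals $X_1<\dots<X_t$ and column intervals $Y_1<\dots<Y_t$. If $\max X_h\le\max Y_h$, cut $D$ directly after $\max X_h$. The zones $X_a\times Y_b$ with $a\le h<b$ then lie in one rectangle of this cut. The other case is symmetric. Either way, we obtain an $h\times h$ array of zones inside one rectangle.

Consider a staircase for this rectangle. After reversing rows or columns if necessary, it is nondecreasing in both arguments. If it takes the value $1$ somewhere in zone $(a,b)$, then it is identically $1$ on zone $(a+i,b+i)$ for all $i\ge1$. So it is nonconstant on at most one zone of each diagonal, and on at most $2h-1$ zones of the array.

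As $s(2h-1)<h^2$, there is a zone on which all the staircases are constant. Its entries depend only on colours. It therefore has at most $s<t$ distinct rows and at most $s$ distinct columns.

For general $q$, order $D'=D\times\{0,\dots,q\}$ lexicographically and let

$$R=\{((u,0),(u,0))\mid u\in D\}\ \cup\ \{((u,0),(v,j))\mid 1\le j\le q,\ (u,v)\in R_j\}.$$

The elements $(u,0)$ are exactly those with a loop, and $(v,j)$ is the $j$-th successor of $(v,0)$. Thus $\varphi$ translates into a first-order sentence on $(D',<,R)$. It remains to show that $R$ is simple.

Fix a nonempty rectangle of a cut of $D'$, and let $y$ be the first coordinate of the last element of the prefix. Cut $D$ directly after $y$, and take the colourings and staircases of $R_1,\dots,R_q$ for the corresponding rectangle. Composed with the projection $D'\to D$, the staircases remain staircases. Colour $(u,i)$ by $i$, by the $q$ colours of $u$, and by the truth values of $u=y$, $R_j(u,y)$ and $R_j(y,u)$ for all $j$.

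Now let $((u,i),(v,j))$ lie in the rectangle. If $u=y$ or $v=y$, the colours decide membership in $R$. Otherwise $(u,v)$ lies in the corresponding rectangle of $D$, and the colours and staircases decide it. Hence $R$ is $s'$-simple for $s'=(q+1)s^q2^{2q+1}$, and the case $q=1$ applies. ∎

We return to the ordered vertex set of $G$. The next lemma is a standard application of finite automata.

**Lemma 11.** *Let $\psi(x_1,\dots,x_m)$ be an $\mathrm{MSO}_2$ formula whose free variables are vertex variables. In $f(w,|\psi|)\cdot n^{O(1)}$ time one can compute $s$-simple relations on $V$, and a quantifier-free formula over these relations and $<$ that is equivalent to $\psi$ on $G$. The value $s$, the number of relations, and the length of the formula are bounded by a computable function of $w$ and $|\psi|$.*

*Proof.* By adding a dummy variable, we may assume $m\ge1$. Encode $G$ as a word of length $n$. Its $i$-th letter records which of the labels occurring in $\psi$ are carried by $v_i$, and the set of offsets $1\le j<2w$ with $v_iv_{i+j}\in E$. By Lemma 7(1), this describes all edges. An edge set is represented by one set of positions for each offset.

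Thus $\psi$ translates effectively into a monadic second-order formula on words. By the Büchi–Elgot–Trakhtenbrot theorem [6], we can compute a deterministic finite automaton that accepts the word, with the positions of $x_1,\dots,x_m$ marked, exactly if $\psi$ holds. The automaton depends only on $w$ and $\psi$.

We use a unary predicate for each letter. For states $p,q$, we also use the following predicates, in which all letters are read without marks:

- $I_p(u)$: the letters before $u$ lead from the initial state to $p$;
- $F_q(u)$: the letters after $u$ lead from $q$ to an accepting state;
- $T_{p,q}(u,v)$: we have $u<v$, and the letters strictly between $u$ and $v$ lead from $p$ to $q$.

Acceptance is a finite disjunction over the order and equality pattern of $x_1,\dots,x_m$, the letters at these positions, and the states just before and after them. Each disjunct is a conjunction of order conditions and the predicates above.

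To see that $T_{p,q}$ is simple, take a cut $(A,B)$. The relation is empty on $B\times A$. For $A\times B$, colour $u\in A$ by the state reached from $p$ on the letters of $A$ after $u$. Colour $v\in B$ by the map on states induced by the letters of $B$ before $v$. These colours determine $T_{p,q}(u,v)$. ∎

Let $\operatorname{Step}(x,u,u')$ mean that $uu'\in E$ and $\operatorname{dist}(x,u')=\operatorname{dist}(x,u)+1$. For $0<|j|<2w$, define the binary relation

$$S_j=\{(x,v_i)\mid 1\le i+j\le n\text{ and }\operatorname{Step}(x,v_i,v_{i+j})\}.$$

These relations are computable in polynomial time. By Lemma 7(1), $\operatorname{Step}$ is first-order definable from them and $<$. The following lemma is where distances become thresholds on positions.

**Lemma 12.** *Each $S_j$ is $s$-simple, where $s$ is a computable function of $w$.*

*Proof.* Consider the cut after $v_c$, and let $Z=\{v_i\mid c-2w<i\le c+2w\}$. Then $|Z|\le4w$, and every edge crossing the cut has both ends in $Z$.

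For $u=v_i$, write $u'=v_{i+j}$ if this vertex exists and is adjacent to $u$. Otherwise $u'$ is undefined. The colour of $u$ records:

- its class in the partition of Lemma 7(2), for every $z\in Z$;
- whether $u'$ is defined and, if so, the value $\operatorname{dist}(z,u')-\operatorname{dist}(z,u)\in\{-1,0,1\}$ for every $z\in Z$.

There are at most $\kappa=w^{8w}(3^{4w}+1)$ colours.

Let $x$ and $u$ lie on opposite sides of the cut. If $u'$ is undefined, then $(x,u)\notin S_j$, and the colour of $u$ tells us so. Otherwise $u'$ lies on the same side as $u$ or belongs to $Z$. Hence every path from $x$ to $u$ or to $u'$ meets $Z$. It follows that $(x,u)\in S_j$ exactly if

$$\min_{z\in Z}\bigl(\operatorname{dist}(x,z)+\operatorname{dist}(z,u')\bigr)=\min_{z\in Z}\bigl(\operatorname{dist}(x,z)+\operatorname{dist}(z,u)+1\bigr). \tag{2}$$

Once the colours of $x$ and $u$ are fixed, each of the at most $8w$ terms in (2) is a fixed function of the form $\pm\ell(x)\pm\ell(u)+\gamma$. Whether (2) holds is determined by the at most $64w^2$ weak inequalities between these functions, and each inequality defines a staircase. Collecting them over all pairs of colours, we may take $s=64w^2\kappa^2$. ∎

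## 4 Model Checking with Shortest Paths

We now express betweenness through the relations of the previous section.

**Theorem 3 (restated).** *Betweenness sentences $\varphi$ can be decided on connected graphs in $f(\operatorname{ipc}(G),|\varphi|)\cdot n^{O(1)}$ time.*

*Proof.* Compute $w=w(G)$, which by Lemma 6 is bounded in terms of $\operatorname{ipc}(G)$. Give each vertex $v$ the additional label $\ell(v)\bmod 3$. These labels tell whether an edge goes up one level, goes down one level, or stays on its level. We have $u\preceq_r v$ exactly if some path from $u$ to $v$ goes up at every step. Hence $\preceq_r$ is $\mathrm{MSO}_2$-definable and can be used as an atom.

Let $\operatorname{Mon}(x,y,z)$ be the disjunction of

$$y\preceq_r z\ \wedge\ \forall u,u'\ \bigl(uu'\in E\wedge y\preceq_r u\preceq_r u'\preceq_r z\ \to\ \operatorname{Step}(x,u,u')\bigr)$$

and the same formula with every occurrence of $\preceq_r$ reversed. We claim that $\operatorname{Mon}(x,y,z)$ holds exactly if $y$ and $z$ are comparable in $\preceq_r$ and $\operatorname{Btw}(x,y,z)$ holds. We treat the case $y\preceq_r z$, as the other is symmetric.

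Suppose the displayed formula holds. Consecutive vertices $u,u'$ of a shortest path from $y$ to $z$ satisfy $y\preceq_r u\preceq_r u'\preceq_r z$. So the distance from $x$ grows by one at every step of this path, which gives $\operatorname{Btw}(x,y,z)$.

Conversely, suppose $\operatorname{Btw}(x,y,z)$, and let $uu'$ be an edge with $y\preceq_r u\preceq_r u'\preceq_r z$. Then

$$\operatorname{dist}(y,u)+1+\operatorname{dist}(u',z)=\ell(z)-\ell(y)=\operatorname{dist}(y,z).$$

Thus some shortest path from $y$ to $z$ traverses this edge from $u$ to $u'$. Prepending a shortest path from $x$ to $y$ gives a shortest path from $x$ to $z$. Hence $\operatorname{Step}(x,u,u')$ holds, and the claim follows.

Next, $\operatorname{Btw}(x,y,z)$ is equivalent to

$$\exists y_0,\dots,y_{2w}\ \Bigl(y_0=y\ \wedge\ y_{2w}=z\ \wedge\ \bigwedge_{i=1}^{2w}\bigl(\operatorname{Mon}(x,y_{i-1},y_i)\vee\operatorname{Step}(x,y_{i-1},y_i)\bigr)\Bigr). \tag{3}$$

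Indeed, (3) gives $y_{i-1}\preceq_x y_i$ for all $i$, and so $y\preceq_x z$ by transitivity. Conversely, if $y\preceq_x z$, then the distance from $x$ grows by one at every step of a shortest path from $y$ to $z$. Split this path as in Lemma 7(3). The ends of the pieces satisfy (3).

Replace every betweenness atom of $\varphi$ by (3). Then express $\operatorname{Step}$ through the relations $S_j$, and replace all $\mathrm{MSO}_2$ atoms, including adjacency and $\preceq_r$, using Lemma 11. By Lemmas 11 and 12, the result is a first-order sentence over $<$ and $s$-simple relations. Its length, the number of relations, and $s$ are bounded by a computable function of $w$ and $|\varphi|$. Lemma 10 completes the proof. ∎

**Theorem 4 (restated).** *Shortest paths satisfying an $\mathrm{MSO}_2$ formula $\varphi(Q_1,\dots,Q_m)$ can be found in a connected graph, if they exist, in $f(\operatorname{ipc}(G),|\varphi|)\cdot n^{O(1)}$ time.*

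*Proof.* Label the vertices by their levels modulo $3$. Introduce vertex variables $y_{a,i}$ for $1\le a\le m$ and $0\le i\le2w$. Let $\psi$ say that there are paths $Q_1,\dots,Q_m$ satisfying $\varphi$ such that each $Q_a$ is a concatenation of elementary paths from $y_{a,i-1}$ to $y_{a,i}$, for $i=1,\dots,2w$. Thanks to the labels, $\psi$ is an $\mathrm{MSO}_2$ formula, and its free variables are the $y_{a,i}$.

Elementary paths are shortest, so such a path $Q_a$ has length $\sum_i\operatorname{dist}(y_{a,i-1},y_{a,i})$. If $\operatorname{Btw}(y_{a,0},y_{a,i-1},y_{a,i})$ holds for all $i$, this sum telescopes to $\operatorname{dist}(y_{a,0},y_{a,2w})$, and $Q_a$ is shortest. Conversely, by Lemma 7(3) every shortest path has such a decomposition, and the ends of its pieces satisfy these betweenness conditions. The required paths therefore exist exactly if

$$\exists\,(y_{a,i})_{a,i}\ \Bigl(\psi\ \wedge\ \bigwedge_{a=1}^m\bigwedge_{i=1}^{2w}\operatorname{Btw}(y_{a,0},y_{a,i-1},y_{a,i})\Bigr).$$

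Theorem 3 decides this sentence.

To find the paths, fix the variables $y_{a,i}$ one at a time. For each variable, try all $n$ vertices, marking the candidate with a new label. Once all are fixed, it remains to find sets satisfying an $\mathrm{MSO}_2$ formula. Encode these sets by extra bits in the word from the proof of Lemma 11. An accepted choice of bits can then be found by dynamic programming over positions and automaton states. ∎

## 5 Isometric Path Cover and Strong Geodetic Set

For both problems, a yes-instance has a small cover by shortest paths. This allows us to apply Theorem 4.

**Theorem 1 (restated).** *Isometric Path Cover, Isometric Path Partition, and their edge versions are FPT parameterized by $k$.*

*Proof.* For the edge versions, first delete all isolated vertices. In all four problems the optimum is the sum of the optima of the connected components. So it suffices to compute the optimum of a connected graph $G$, or to report that it exceeds $k$.

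Every solution covers all vertices. Compute $w(G)$. If $w(G)>(4k)^k$, then the optimum exceeds $k$ by Lemma 6. Otherwise $\operatorname{ipc}(G)\le w(G)\le(4k)^k$. For each $m\le k$, apply Theorem 4 to the formula saying that every vertex lies on at least one of $Q_1,\dots,Q_m$. For the other three problems, replace "vertex" by "edge" and "at least one" by "exactly one" as appropriate. ∎

**Theorem 2 (restated).** *Strong Geodetic Set is FPT parameterized by $k$.*

*Proof.* The cases $n=1$ and $k\le1$ are trivial. Otherwise a yes-instance is covered by at most $K=\binom k2$ shortest paths, so we reject if $w(G)>(4K)^K$.

For each $2\le j\le k$, apply Theorem 4 with one path $Q_{a,b}$ for each pair $1\le a<b\le j$. The formula says that there are distinct vertices $x_1,\dots,x_j$ such that each $Q_{a,b}$ has ends $x_a$ and $x_b$, and that the paths cover $V$. ∎

## 6 Hardness for Weighted Graphs

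Finally, we use pairs of prefix–suffix paths, as in [2], to prove the lower bound.

**Theorem 5 (restated).** *With polynomially bounded positive integer edge lengths, Isometric Path Cover and Isometric Path Partition are W[1]-hard parameterized by $k$.*

*Proof.* We reduce from Grid Tiling, which is W[1]-hard parameterized by $p$ [11]. An instance consists of nonempty sets $C_{i,j}\subseteq[N]\times[N]$ for $i,j\in[p]$. One must choose an element of each set so that the choices in each row share their first coordinate, and the choices in each column share their second coordinate.

We may assume that every single row and every single column admits a consistent choice. This can be tested in polynomial time, and if it fails we output a fixed no-instance. Put $M=N^2$ and $L=2M$. We first build a weighted graph $H$ with $k=2p^2+2p$ disjoint pairs of terminals.

*Cells.* Number the elements of $C_{i,j}$ by $1,\dots,m$, where $m\le M$. The gadget of cell $(i,j)$ has two paths $a_0,\dots,a_{m+1}$ and $b_0,\dots,b_{m+1}$ with edges of length $1$. For each $x\in[m]$, it also has edges $a_{x-1}b_{x+1}$ and $b_{x-1}a_{x+1}$ of length $M$. The vertices $a_x$ and $b_x$ with $x\in[m]$ *represent* element $x$. The terminal pairs of the cell are $(a_0,b_{m+1})$ and $(b_0,a_{m+1})$.

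*Rows and columns.* Row $i$ has a new terminal pair $(h_i,h_i')$ and the following *row edges* of length $L$. Join $h_i$ to all representing $a$-vertices of cell $(i,1)$, and $h_i'$ to all those of cell $(i,p)$. Join representing $a$-vertices of cells $(i,j)$ and $(i,j+1)$ whenever their elements have the same first coordinate. Each column receives a terminal pair and *column edges* in the same way, using $b$-vertices and second coordinates.

We now determine the shortest paths between paired terminals. In a cell, each path

$$a_0,\dots,a_{x-1},b_{x+1},\dots,b_{m+1}\qquad(x\in[m]) \tag{4}$$

has length $M+m-1<L$. Every other path between these ends is longer. Such a path uses an edge of length $L$, or at least three edges of length $M$, or crosses only by an edge $a_{x+1}b_{x-1}$ and has length $M+m+3$. By symmetry, the shortest paths for the other pair of the cell are

$$b_0,\dots,b_{y-1},a_{y+1},\dots,a_{m+1}\qquad(y\in[m]). \tag{5}$$

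For the rows, place each $h_i$ in column $0$ and each $h_i'$ in column $p+1$. Only row edges change the column, and they change it by one. So a path from $h_i$ to $h_i'$ has length at least $(p+1)L$, with equality exactly if it consists of $p+1$ row edges. By our assumption, equality is attained. The shortest paths thus correspond to the consistent choices for row $i$, and each contains exactly one $a$-vertex of every cell of that row. The same holds for columns and $b$-vertices.

Suppose that $H$ is covered by one shortest path per terminal pair. Consider a cell whose paths (4) and (5) have indices $x$ and $y$. If $x\le y$, these paths miss $a_x,\dots,a_y$. If $y\le x$, they miss $b_y,\dots,b_x$. The remaining paths contain only one $a$-vertex and one $b$-vertex of the cell. Hence $x=y$, the row path uses $a_x$, and the column path uses $b_x$. The elements selected in this way solve the Grid Tiling instance. Conversely, a solution of that instance gives such paths, and they partition $V(H)$.

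It remains to enforce the terminal pairs. Put $\Lambda=(p+1)L+1$, which exceeds the distance between any two paired terminals. For every terminal $t$, add vertices $t'$ and $t''$, an edge $tt'$ of length $\Lambda$, and an edge $t't''$ of length $1$. For any two distinct terminals $s,t$ that are not paired, add an edge $s't'$ of length $2\Lambda$. Call the resulting graph $G$.

If $s$ and $t$ are not paired, then $s'',s',t',t''$ is the only shortest path between $s''$ and $t''$, and it avoids $H$. If they are paired, the shortest paths between $s''$ and $t''$ are exactly the extensions of shortest $s$–$t$ paths of $H$. Indeed, these have length less than $3\Lambda$ between $s'$ and $t'$, while a path from $s'$ to $t'$ that uses a new edge other than $ss'$ and $tt'$ has length at least $3\Lambda$.

A solution of the Grid Tiling instance therefore gives a partition of $V(G)$ into $k$ shortest paths. Conversely, suppose that at most $k$ shortest paths cover $V(G)$. There are $2k$ leaves $t''$, so every path joins two of them, and each of them is used once. Only paths joining paired terminals meet $H$. Hence $H$ is covered by at most one shortest path per pair. Adding an arbitrary shortest path for each unused pair, we obtain a solution of the Grid Tiling instance as shown above.

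The construction takes polynomial time, and $k$ depends only on $p$. ∎
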